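\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem*{introPolynomial}{Theorem \ref{ThmPolynomial}}
\newtheorem*{introExterior}{Theorem \ref{ThmExterior}}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\w}{\wedge}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{On two Hilbert schemes with singular lexicographic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

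\begin{abstract}
Ramkumar and Sammartano found two standard graded Hilbert schemes, one for a polynomial ring and one for an exterior algebra, each consisting of two irreducible components that meet at the lexicographic point.
We give short proofs of both theorems, valid in every characteristic.
The proofs replace the classification of degenerate ideals with parametrizations by vector bundles and Grassmann bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a polynomial ring or an exterior algebra over an algebraically closed field $\kk$.
The homogeneous ideals $I\subseteq R$ such that $R/I$ has a given Hilbert function $\h$ form a projective scheme $\HH^\h(R)$, the standard graded Hilbert scheme \cite{HS}.
When it is not empty, exactly one of its points is a lexicographic ideal.
On the Grothendieck Hilbert scheme of $\P^n$ the corresponding point is smooth, by a theorem of Reeves and Stillman \cite{ReevesStillman}; see \cite{Ramkumar,SSS} for recent extensions to Quot schemes.
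Ramkumar and Sammartano \cite{RS} showed that smoothness can fail for $\HH^\h(R)$, thereby answering questions from \cite{MS} and \cite{PS}.
Their main results are the two theorems below, which we reprove in Sections \ref{SecPolynomial} and \ref{SecExterior}.

\begin{introPolynomial}
For $S=\kk[x,y,z]$ and $\h=(1,3,4,4,3,3,3,\ldots)$, the scheme $\HH^\h(S)$ has exactly two irreducible components, both of dimension $8$.
Both contain the lexicographic point, which is therefore singular.
\end{introPolynomial}

\begin{introExterior}
For $E=\W\kk^5$ and $\h=(1,5,7,2)$, the scheme $\HH^\h(E)$ has exactly two irreducible components, of dimensions $14$ and $15$.
Both contain the lexicographic point, which is therefore singular.
\end{introExterior}

The proofs in \cite{RS}, which are the only earlier ones we know of, sort the ideals $I$ according to the space of quadrics $I_2$.
The number of cubics generated by $I_2$ drops as $I_2$ degenerates, and much of the work consists in listing the degenerate ideals and exhibiting each of them as a limit.
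We choose the cubic data first.
The remaining conditions are then linear and of constant rank, so degenerate ideals need no separate treatment.

For the polynomial ring, one formula in terms of a Hilbert--Burch matrix produces every ideal whose saturation is not collinear (Lemma \ref{LemFormula}).
It replaces the classification of four orbits and the five families of limits in \cite[Lemmas 3.4 and 3.5]{RS}, and it requires no facts about the Hilbert scheme of points of $\P^2$.
For the exterior algebra, we encode $I_3$ by the pencil of quadrics that annihilates it.
Each component, boundary included, is then the image of a tower of Grassmann bundles, and the lexicographic ideal lies in both by inspection.
This takes the place of the case analysis and the degenerations in \cite[Section 5]{RS}.
Neither argument uses the hypothesis $\mathrm{char}(\kk)\neq 2$ of \cite{RS}.
We do not revisit the additional example in four variables of \cite[Section 4]{RS}.

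No result of \cite{RS} is assumed, but we keep some of its ideas: the division into collinear and non-collinear saturations, the parametrization of the collinear locus in Proposition \ref{PropYPolynomial}, and the use of coordinates adapted to a quadric of rank $4$ in Lemma \ref{LemCover}.
The other techniques also have precedents.
Proving irreducibility by varying a Hilbert--Burch matrix is classical, see \cite{Ellingsrud}.
Subideals of an ideal of points are studied through a presentation of that ideal in \cite{ES} and, in a graded setting close to ours, in \cite{DV}.
The passage to the annihilator of $I_3$ is the exterior version of Macaulay's inverse systems, which are applied to standard graded Hilbert schemes in \cite{CEVV}.

\section{Preliminaries}

The field $\kk$ is algebraically closed, of any characteristic.
Ideals are homogeneous, and points are closed.
As in \cite{RS}, the Hilbert function of an ideal $I\subseteq R$ means that of $R/I$, angle brackets denote linear spans, and a {\bf pencil} is a $2$-dimensional space of quadrics.
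We write $\Gr(r,V)$ for the Grassmannian of $r$-dimensional subspaces of $V$, and $\Gr(r,n)$ when $V=\kk^n$.
An ideal is {\bf lexicographic} if in each degree it is spanned by an initial segment of the monomials, listed in decreasing lexicographic order.

We use only the projectivity and the universal property of $\HH^\h(R)$ \cite{HS}.
Suppose that ideals $I_t$ with Hilbert function $\h$ are indexed by the points $t$ of a variety $\TT$, and that locally on $\TT$ they have generators whose coefficients are regular functions of $t$.
Then $t\mapsto I_t$ is a morphism $\TT\to\HH^\h(R)$, because a map of vector bundles of constant rank on a variety has locally free cokernel.
All our parametrizations are of this kind.
If $\TT$ is irreducible and projective, then the image is irreducible and closed; if moreover some fiber is a single point, then the image has dimension $\dim\TT$.

Let $M$ be a $2\times 3$ matrix of linear forms in $S=\kk[x,y,z]$.
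Its {\bf signed minors} are $q_1,q_2,q_3$, where $q_i$ is $(-1)^{i+1}$ times the minor omitting column $i$.
We call $M$ {\bf admissible} if $(q_1,q_2,q_3)$ has codimension at least $2$; this is an open condition.
We need the following case of the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud}.
If $M$ is admissible, then
\begin{equation}\label{EqHB}
0\longrightarrow S(-3)^2\xrightarrow{\ M^{T}\ }S(-2)^3\xrightarrow{\ (q_1,q_2,q_3)\ }J\longrightarrow 0
\end{equation}
is a free resolution of $J=(q_1,q_2,q_3)$.
In particular, $J$ is saturated with Hilbert function $(1,3,3,3,\ldots)$.
Conversely, in any resolution of an ideal $J$ of the shape \eqref{EqHB}, the matrix $M$ is admissible and, once one of its rows is rescaled, the generators $q_i$ are its signed minors.

Every non-zero quadric of $\W\kk^5$ can be written as $\ell_1\w\ell_2$ or as $\ell_1\w\ell_2+\ell_3\w\ell_4$, with the $\ell_i$ independent linear forms.
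Its {\bf rank} is $2$ or $4$ accordingly.

\section{The two components for the polynomial ring}\label{SecPolynomial}

In this section $S=\kk[x,y,z]$, $\m=(x,y,z)$, and $\HH=\HH^\h(S)$ with
$$
\h=(1,3,4,4,3,3,3,\ldots).
$$
An ideal $I\in\HH$ defines a subscheme of $\P^2$ of length $3$.
Our plan is to describe $I$ through the module $\sat(I)/I$, so we first recall the two possible shapes of the saturation.

\begin{lemma}\label{LemSaturation}
Let $I\in\HH$ and $J=\sat(I)$. One of the following holds.
\begin{enumerate}
\item $J=(\ell,c)$ is a complete intersection of a linear form and a cubic, and has Hilbert function $(1,2,3,3,\ldots)$.
\item $J$ is generated by three quadrics, and every ordered basis of $J_2$ is the triple of signed minors of an admissible matrix.
\end{enumerate}
In both cases $I_d=J_d$ for $d\geq4$.
\end{lemma}

\begin{proof}
A general linear form is a non-zerodivisor on $S/J$, and reduction modulo this form preserves graded Betti numbers.
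The reduction is a quotient of length $3$ of a polynomial ring $\kk[u,v]$, so in suitable coordinates it is defined by $(u,v^3)$ or by $(u,v)^2$.
The first possibility gives (1).
In the second, the minimal resolution of $J$ has the shape \eqref{EqHB} and may be started from any basis of $J_2$, so the Hilbert--Burch theorem gives (2).
Finally, $I_d\subseteq J_d$ have the same dimension for $d\geq 4$.
\end{proof}

\begin{definitions}
Let $\YY\subseteq\HH$ be the set of ideals in case (1) of Lemma \ref{LemSaturation}.
Let $\XX^\circ=\HH\setminus\YY$ be the set of those in case (2), and let $\XX$ be its closure.

Let $\TT$ be the variety of pairs $(V,M)$, where $V\in\Gr(2,S_1)$ and $M$ is an admissible matrix whose last column has both entries in $V$.
For such a pair, with $q_1,q_2,q_3$ the signed minors of $M$, set
$$
I(V,M)=(q_1,q_2)+q_3\cdot\big((V)+\m^2\big).
$$
\end{definitions}

\begin{lemma}\label{LemFormula}
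We have $\XX^\circ=\{I(V,M) : (V,M)\in\TT\}$.
\end{lemma}

\begin{proof}
Let $M$ be an admissible matrix, let $a,b$ be the entries of its last column, and let $J=(q_1,q_2,q_3)$.
By \eqref{EqHB}, the rows of $M$ generate the relations among the $q_i$.
Setting the first two generators equal to zero in this presentation, we obtain an isomorphism
$$
\big(S/(a,b)\big)(-2)\xrightarrow{\ \cdot q_3\ }J/(q_1,q_2).
$$
Hence the ideals $I$ with $(q_1,q_2)\subseteq I\subseteq J$ are precisely the ideals $I=(q_1,q_2)+q_3K$, where $K$ is an ideal containing $a,b$, and for these $J/I\cong (S/K)(-2)$.
Since
$$
\h-(1,3,3,3,3,\ldots)=(0,0,1,1,0,\ldots),
$$
we have $I\in\HH$ if and only if $K$ has Hilbert function $(1,1,0,\ldots)$.
This means that $K=(V)+\m^2$ for some $V\in\Gr(2,S_1)$ containing $a,b$, that is, $I=I(V,M)$.
In that case $J/I$ has finite length, so $\sat(I)=J$ and $I\in\XX^\circ$.

It remains to see that every $I\in\XX^\circ$ lies between $(q_1,q_2)$ and $(q_1,q_2,q_3)$ for some admissible $M$.
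For this, extend a basis $q_1,q_2$ of $I_2$ to a basis of $\sat(I)_2$ and apply Lemma \ref{LemSaturation} (2).
\end{proof}

\begin{prop}\label{PropXPolynomial}
The set $\XX$ is irreducible, and $\dim\XX=8$.
\end{prop}

\begin{proof}
The variety $\TT$ is open in the vector bundle over $\Gr(2,S_1)$ with fiber $S_1^{\oplus4}\oplus V^{\oplus 2}$ at $V$, so it is irreducible.
By Lemma \ref{LemFormula}, so are $\XX^\circ$ and $\XX$.

To find the dimension, consider the morphism $\XX\to\Gr(2,S_2)$ given by $I\mapsto I_2$.
By the theorems of Bertini and B\'ezout, a general pencil $U$ cuts out four reduced points, no three of them collinear.
Since two coprime quadrics have no linear relation, $\dim_\kk S_1U=6$.
Thus the ideals $I\in\HH$ with $I_2=U$ are exactly the ideals $U\oplus S_1U\oplus J_{\geq4}$, where $J$ is the ideal of three of the four points.
They all lie in $\XX^\circ$.
So the general fiber consists of four points, and $\dim\XX=\dim\Gr(2,6)=8$.
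\end{proof}

The next statement and its parametrization are those of \cite[Proposition 3.6]{RS}.

\begin{prop}\label{PropYPolynomial}
The set $\YY$ is closed and irreducible, and $\dim\YY=8$.
\end{prop}

\begin{proof}
An ideal $J=(\ell,c)$ as in Lemma \ref{LemSaturation} (1) amounts to the choice of
$$
\langle\ell\rangle\in\Gr(1,S_1)\cong\P^2,\qquad \langle c\rangle\in\Gr(1,S_3/\ell S_2)\cong\P^3.
$$
An ideal $I\in\HH$ with saturation $J$ amounts to a pencil $I_2\subseteq J_2=\ell S_1$ and a $6$-dimensional space $I_3$ between $S_1I_2$ and $J_3$.
The last two spaces always have dimensions $5$ and $7$, so the further choices are
$$
I_2\in\Gr(2,\ell S_1)\cong\P^2,\qquad I_3/S_1I_2\in\Gr(1,J_3/S_1I_2)\cong\P^1.
$$
Therefore $\YY$ is the injective image of a tower of projective bundles of dimension $2+3+2+1=8$.
\end{proof}

We can now prove the first theorem.

\begin{mainthm}\label{ThmPolynomial}
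The scheme $\HH=\HH^\h(S)$ has exactly two irreducible components, $\XX$ and $\YY$, both of dimension $8$.
Both contain the lexicographic point, which is therefore singular.
\end{mainthm}

\begin{proof}
We have $\HH=\XX\cup\YY$, and $\XX\neq\YY$ because $\XX^\circ$ is non-empty and disjoint from $\YY$.
By Propositions \ref{PropXPolynomial} and \ref{PropYPolynomial}, these are the irreducible components.

The lexicographic ideal is $L=(x^2,xy,xz^2,y^4,y^3z)$.
Its saturation is $(x,y^3)$, so it lies in $\YY$.
For $t\neq0$, the matrix
$$
M_t=\begin{pmatrix} y&-x&0\\ z&ty&-x\end{pmatrix}
$$
is admissible, with signed minors $x^2$, $xy$, $xz+ty^2$, and its last column has entries in $\langle x,z\rangle$.
By Lemma \ref{LemFormula}, the set $\XX^\circ$ contains
$$
(x^2,xy)+(xz+ty^2)\cdot(x,z,y^2,yz)=(x^2,\ xy,\ xz^2+ty^2z,\ y^4,\ y^3z).
$$
At $t=0$ the right-hand side is $L$.
It thus defines a morphism $\mathbf{A}^1\to\HH$, and $L\in\XX$.
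The local ring of $\HH$ at $L$ has two minimal primes, so it is not regular.
\end{proof}

\section{The two components for the exterior algebra}\label{SecExterior}

In this section $E$ is the exterior algebra on $E_1=\langle e_1,\ldots,e_5\rangle$, and $\HH=\HH^{(1,5,7,2)}(E)$.
We abbreviate $e_i\w e_j$ to $e_{ij}$, and similarly for cubic monomials.
We first use the perfect pairings $E_d\times E_{5-d}\to E_5$ to describe $\HH$ in terms of quadrics alone.

\begin{lemma}\label{LemDuality}
Setting $P=\{p\in E_2 : p\w I_3=0\}$ and $U=I_2$ gives a bijection between the ideals $I\in\HH$ and the pairs
$$
(P,U)\in\Gr(2,E_2)\times\Gr(3,E_2)\quad\text{such that}\quad P\w U=0.
$$
\end{lemma}

\begin{proof}
The points of $\HH$ are the spaces $U\oplus I_3\oplus E_4\oplus E_5$ with $U\in\Gr(3,E_2)$, $I_3\in\Gr(8,E_3)$, and $U\w E_1\subseteq I_3$.
Taking annihilators is an isomorphism $\Gr(8,E_3)\cong\Gr(2,E_2)$.
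It turns the last condition into $P\w U\w E_1=0$, which is equivalent to $P\w U=0$.
\end{proof}

From now on we write the points of $\HH$ as pairs $(P,U)$.

\begin{definitions}
Let $\XX\subseteq\HH$ be the set of pairs such that $P=\ell\w W$ for some $W\in\Gr(3,E_1)$ and some non-zero $\ell\in W$.

Let $\YY\subseteq\HH$ be the set of pairs such that $P+U\subseteq\W^2V$ for some $V\in\Gr(4,E_1)$.
\end{definitions}

\begin{lemma}\label{LemCover}
We have $\HH=\XX\cup\YY$.
\end{lemma}

\begin{proof}
Let $(P,U)\in\HH$.
If $P$ contains no quadric of rank $4$, then it has a basis $\ell_1\w\ell_2,\ \ell_3\w\ell_4$.
The planes $\langle\ell_1,\ell_2\rangle$ and $\langle\ell_3,\ell_4\rangle$ are distinct, and they meet in a line $\langle\ell\rangle$, since otherwise the sum of the two quadrics would have rank $4$.
Taking $W$ to be the sum of the planes, we get $P=\ell\w W$, so $(P,U)\in\XX$.

Otherwise, we may assume that $p=e_{12}+e_{34}\in P$.
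Let $V=\langle e_1,\ldots,e_4\rangle$, and note that $p\w v\neq0$ for every non-zero $v\in V$.
Write each $q\in E_2$ as $q=q'+v_q\w e_5$ with $q'\in\W^2V$ and $v_q\in V$.
Looking at the terms involving $e_5$, we see that
\begin{equation}\label{EqSplit}
r\in\W^2V\ \text{ and }\ r\w q=0\quad\Longrightarrow\quad r\w v_q=0.
\end{equation}
For $q\in U$ we may take $r=p$, which gives $v_q=0$.
Hence $U\subseteq\W^2V$.
For $q\in P$ we may now take any $r\in U$ in \eqref{EqSplit}, which gives $U\w v_q=0$.
Suppose that $v_q\neq 0$.
Then $U\subseteq v_q\w V$, with equality because both spaces have dimension $3$.
So $p\w v_q\w V=p\w U=0$.
As the pairing $\W^3V\times V\to\W^4V$ is perfect, $p\w v_q=0$, a contradiction.
Hence $P\subseteq\W^2V$ as well, and $(P,U)\in\YY$.
\end{proof}

Both sets are parametrized by choosing $P$ before $U$.

\begin{prop}\label{PropXExterior}
The set $\XX$ is closed and irreducible, and $\dim\XX=14$.
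\end{prop}

\begin{proof}
A quadric annihilates $\langle e_{12},e_{13}\rangle$ if and only if each of its monomials involves $e_1$ or equals $e_{23}$.
Thus the quadrics annihilating $P=\ell\w W$ form the $5$-dimensional space $\ell\w E_1+\W^2W$, and the points of $\XX$ are obtained by choosing in turn
\begin{gather*}
W\in\Gr(3,E_1),\qquad \langle\ell\rangle\in\Gr(1,W),\\
U\in\Gr\big(3,\ \ell\w E_1+\W^2W\big)\cong\Gr(3,5).
\end{gather*}
These choices form a tower of Grassmann bundles of dimension $6+2+6=14$.
It maps injectively to $\HH$, since $\langle\ell\rangle$ is the annihilator of $P$ in $E_1$, and $W$ is the smallest subspace with $P\subseteq\W^2W$.
\end{proof}

\begin{prop}\label{PropYExterior}
The set $\YY$ is closed and irreducible, and $\dim\YY=15$.
\end{prop}

\begin{proof}
For $V\in\Gr(4,E_1)$, the product $\W^2V\times\W^2V\to\W^4V$ is a perfect pairing on a $6$-dimensional space.
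So every pencil $P\subseteq\W^2V$ has a $4$-dimensional annihilator $P^\perp\subseteq\W^2V$, and the points of $\YY$ are obtained by choosing in turn
$$
V\in\Gr(4,E_1),\qquad P\in\Gr\big(2,\W^2V\big),\qquad U\in\Gr(3,P^\perp).
$$
These choices form a tower of Grassmann bundles of dimension $4+8+3=15$.
If $V\neq V'$, then $\W^2V\cap\W^2V'=\W^2(V\cap V')$ contains no quadric of rank $4$.
So the fiber of the tower over $(P,U)\in\YY$ is a single point whenever $P$ contains a quadric of rank $4$, and $\dim\YY=15$.
\end{proof}

The second theorem now follows.

\begin{mainthm}\label{ThmExterior}
The scheme $\HH=\HH^{(1,5,7,2)}(E)$ has exactly two irreducible components, $\XX$ and $\YY$, of dimensions $14$ and $15$.
Both contain the lexicographic point, which is therefore singular.
\end{mainthm}

\begin{proof}
By Lemma \ref{LemCover} and Propositions \ref{PropXExterior} and \ref{PropYExterior}, the first assertion only requires $\XX\not\subseteq\YY$.
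The pair
$$
P=\langle e_{12},e_{13}\rangle,\qquad U=\langle e_{14},e_{15},e_{23}\rangle
$$
lies in $\XX$.
It does not lie in $\YY$, because $P+U$ contains $e_1\w E_1$, which is contained in $\W^2V$ only for $V=E_1$.

The lexicographic ideal $L$ has $L_2=\langle e_{12},e_{13},e_{14}\rangle$, and $L_3$ is spanned by all cubic monomials except $e_{245}$ and $e_{345}$.
It therefore corresponds to the pair
$$
P=\langle e_{12},e_{13}\rangle,\qquad U=\langle e_{12},e_{13},e_{14}\rangle.
$$
Here $P=e_1\w\langle e_1,e_2,e_3\rangle$ and $P+U\subseteq\W^2\langle e_1,e_2,e_3,e_4\rangle$.
Thus $L\in\XX\cap\YY$, and $\HH$ is singular at $L$.
\end{proof}

\end{document}
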